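\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{answer}[thm]{Answer}

\newcommand{\aT}{\mathfrak{a}_T}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\title[Disjoint tilings and Voronoi diagrams]{The existence of disjoint tilings and of Voronoi diagrams with pairwise disjoint cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

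\begin{document}

\begin{abstract}
A tiling of a normed space is called disjoint if no two of its tiles touch. Separable spaces have no nontrivial disjoint tilings, but Klee showed in 1981 that $\ell_1(\kappa)$ is a disjoint union of closed unit balls whenever $\kappa^\omega=\kappa$. How far can the hypothesis on $\kappa$ be relaxed? We show that a normed space has a nontrivial disjoint tiling if and only if its density is at least $\aT$, the least size of a nontrivial partition of $[0,1]$ into closed sets. In $\ell_1(\kappa)$ the tiles can then be star-shaped Voronoi cells arbitrarily close to unit balls. We also determine exactly when the sites of these cells can be compact. This answers both questions recently posed by Koszmider and Szewczak. Finally, we show that tiles of this shape cannot occur in reflexive spaces. As a consequence, no uniformly non-square Banach space contains a separated Chebyshev set with more than one point.
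\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

\subsection{Background}
A family of sites in a normed space divides the space into Voronoi cells, each consisting of the points for which a given site is a nearest one. In the familiar pictures, neighboring cells share part of their boundaries. In a separable space this is unavoidable: by a theorem of Sierpi\'nski \cite{Sierpinski}, a segment cannot be split nontrivially into countably many closed sets.

In larger spaces it can be avoided. Klee \cite{Klee} proved that if $\kappa^\omega=\kappa$, then $\ell_1(\kappa)$ is the union of pairwise disjoint closed unit balls. These balls are the Voronoi cells of their centers, so the centers form a discrete Chebyshev set. The example raises the following question, whose part concerning $\kappa$ goes back to \cite[p.~258]{Klee}.

\begin{question}\label{ques:main}
Which normed spaces can be split into pairwise disjoint tiles? For which $\kappa$ can this be done in $\ell_1(\kappa)$ with tiles resembling Klee's?
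\end{question}

Most of the earlier answers are negative. Klee showed that a space of density less than the continuum $\cc$ has no nontrivial disjoint tiling by convex sets \cite[Proposition 3.3]{Klee}. De Bernardi, Russo, Sezgek and Somaglia \cite{DRSS} showed that for infinite $\kappa<\cc$ the space $\ell_1(\kappa)$ has no tiling by balls, disjoint or not. Klee's method has been used to tile some nonseparable Hilbert spaces by translates of a convex body \cite{DRS}, but those tiles touch.

The closest work is that of Koszmider and Szewczak \cite{KS}, who replaced the centers by small compact sets $P$. Using side-by-side Sacks forcing, they proved that for $\kappa=\omega_1$ and $\kappa=\omega_2$ it is consistent that $\kappa<\cc$ and $\ell_1(\kappa)$ has a normal disjoint tiling by bodies $P+B$, where $B$ is the unit ball. They also proved that there is no such tiling, even with closed separable $P$, if $\kappa$ is uncountable and of countable cofinality. They asked what happens at $\omega_n$ for $n\geq3$, and whether $\ell_1(\omega_\omega)$ can have a normal disjoint tiling by star-shaped bodies of any kind.

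\subsection{Contribution of this paper}
We answer Question~\ref{ques:main} for all normed spaces and all $\kappa$. The criteria are theorems of ZFC, and they give positive answers to both questions of \cite{KS}. We also show that the geometry of $\ell_1$ matters. In a reflexive space there is no normal disjoint tiling in which every tile is star-shaped with respect to a ball of fixed radius. On the other hand, reflexive spaces of suitable density do have normal disjoint tilings by star-shaped bodies.

\subsection{The structure of the paper}
Section~\ref{sec:Def} fixes the terminology. Section~\ref{sec:Formal} states the questions of \cite{KS} and describes the answer, and Section~\ref{sec:Rel} lists some consequences. The main results are in Section~\ref{sec:Main}, and the results on reflexive spaces are in Section~\ref{sec:Counter}. Section~\ref{sec:Concl} indicates what remains open. Full proofs are given in two appendices (Sections~\ref{sec:App1} and~\ref{sec:App2}).

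\section{Notation and basic definitions}\label{sec:Def}
We work in ZFC, and all normed spaces are real. The least cardinality of a dense subset of $X$ is denoted by $\dens X$. The closed ball with center $x$ and radius $r$ is $B(x,r)$, and $B=B(0,1)$. We write $d(x,A)$ and $d(A,A')$ for the infima of the distances, with the value $\infty$ if a set is empty.

The unit vectors of $\ell_1(\kappa)$ are $e_\alpha$. The support $\supp A$ of a set $A\subseteq\ell_1(\kappa)$ is the union of the supports of its elements; it is countable if $A$ is separable. For an ordinal $\beta$, let $\NN(\beta)$ be the product of countably many copies of the discrete space $\beta$.

\begin{defin}
A body is a nonempty set which is the closure of its interior. A disjoint tiling of $X$ is a partition of $X$ into at least two bodies, called tiles. It is normal if there are $0<r\leq R$ such that every tile contains a ball of radius $r$ and lies in a ball of radius $R$.
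\end{defin}

\begin{defin}
The kernel $\ker T$ of a set $T$ consists of all $z\in T$ such that $[z,x]\subseteq T$ for every $x\in T$. The set $T$ is star-shaped if its kernel is nonempty.
\end{defin}

\begin{defin}
Let $(P_k)_{k\in K}$ be nonempty subsets of $X$, called sites. The Voronoi cell of $P_k$ is
\[
R_k=\{x\in X: d(x,P_k)\leq d(x,P_j)\text{ for all }j\in K\}.
\]
\end{defin}

A set is \emph{Chebyshev} if every point of $X$ has exactly one nearest point in it. Equivalently, the cells of its points are pairwise disjoint and cover $X$. A set is \emph{separated} if the distances between its distinct points have a positive lower bound.

\begin{defin}
The cardinal $\aT$ is the least size of a partition of $[0,1]$ into at least two nonempty closed sets.
\end{defin}

Sierpi\'nski's theorem and the partition into singletons give $\omega_1\leq\aT\leq\cc$. Martin's axiom implies $\aT=\cc$, while $\aT=\omega_1<\cc$ is consistent by a theorem of Stern \cite{Stern}; see also \cite{Miller,KS}.

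\section{Exact formulation of the questions and informal formulation of the answer}\label{sec:Formal}
The following is \cite[Question 1.3]{KS}.

\begin{question}\label{ques:KS}
\begin{enumerate}[(1)]
\item Let $3\leq n<\omega$. Is it consistent that $\omega_n<\cc$ and $\ell_1(\omega_n)$ has a normal disjoint tiling by bodies $P+B$ with $P$ separable?
\item Is it consistent that $\ell_1(\omega_\omega)$ has a normal disjoint tiling by star-shaped bodies?
\end{enumerate}
\end{question}

\begin{answer}
Yes in both cases. A disjoint tiling induces a closed partition of a segment, so the density of the space is at least $\aT$. There is no other obstruction. In $\ell_1(\kappa)$ the condition $\kappa\geq\aT$ even yields Voronoi cells which are almost balls. The sites can be taken compact exactly when $\NN(\kappa)$ splits into $\kappa$ compact sets, and for $\kappa=\omega_n$ this is again equivalent to $\kappa\geq\aT$.
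\end{answer}

\section{The relevance of the main results}\label{sec:Rel}
We describe what the results of Section~\ref{sec:Main} say in several situations.

A first example is the continuum hypothesis. Then $\aT=\omega_1$, so a normed space has a disjoint tiling if and only if it is nonseparable. Moreover, $\ell_1(\kappa)$ has a normal disjoint tiling by star-shaped bodies for every uncountable $\kappa$, including $\omega_\omega$.

A second example needs no additional axioms. Since $\aT\leq\cc$, such a tiling of $\ell_1(\kappa)$ exists for every $\kappa\geq\cc$. This includes the cardinals above $\cc$ for which Klee's hypothesis fails, either because they have countable cofinality or because the singular cardinal hypothesis fails. The latter case is explicitly left aside in \cite{KS}.

A third example is the model of \cite[Theorem 1.1]{KS} in which $\cc=\omega_{\omega+1}$ and $\ell_1(\omega_1)$ has a disjoint tiling. There $\aT=\omega_1$. Hence all the spaces $\ell_1(\omega_n)$, $n\geq1$, have normal disjoint tilings by bodies $P+B$ with $P$ compact, and $\ell_1(\omega_\omega)$ has a normal disjoint tiling by star-shaped bodies. Thus both parts of Question~\ref{ques:KS} have a positive answer in one model, with all the densities below $\cc$.

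A fourth example is Martin's axiom with $\cc>\omega_\omega$. Then none of these spaces has a disjoint tiling. So the statements in Question~\ref{ques:KS} are independent of ZFC.

\section{The main results and some aspects of their proofs}\label{sec:Main}

\begin{thm}\label{thm:general}
For a normed space $X$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\dens X\geq\aT$;
\item $X$ has a disjoint tiling;
\item $X$ has a normal disjoint tiling.
\end{enumerate}
\end{thm}

The tiles which we construct in this generality are usually disconnected. In $\ell_1(\kappa)$ they can be much better.

\begin{thm}\label{thm:l1}
Let $\kappa\geq\aT$ and $\epsilon\in(0,1)$. There are closed sites $(P_k)_{k\in K}$ in $\ell_1(\kappa)$ with $\diam P_k\leq\epsilon$ whose Voronoi cells form a disjoint tiling. The cells are $R_k=\{x:d(x,P_k)\leq1\}$, and for each $p\in P_k$,
\begin{equation}\label{eq:shape}
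B(p,1-\epsilon)\subseteq\ker R_k\subseteq R_k\subseteq B(p,1+\epsilon).
\end{equation}
In particular, $\ell_1(\kappa)$ has a normal disjoint tiling by star-shaped bodies if and only if $\kappa\geq\aT$.
\end{thm}

\begin{thm}\label{thm:compact}
For an infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}[(a)]
\item for each $\epsilon\in(0,1)$ there are compact sites as in Theorem~\ref{thm:l1}, so that $R_k=P_k+B$;
\item $\ell_1(\kappa)$ has a disjoint tiling by bodies $P+B$ with $P$ separable;
\item $\NN(\kappa)$ can be partitioned into at most $\kappa$ compact sets.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:omegan}
For $1\leq n<\omega$, the conditions of Theorem~\ref{thm:compact} hold for $\kappa=\omega_n$ if and only if $\omega_n\geq\aT$.
\end{cor}

\begin{remark}
Condition (c) holds if $\kappa^\omega=\kappa$, by taking singletons. It fails if $\kappa$ has countable cofinality. Indeed, divide $\kappa$ compact sets into countably many groups of size less than $\kappa$. A compact set has finite coordinate projections, so the $i$th coordinate of a point can be chosen to avoid the $i$th group. Thus Theorem~\ref{thm:compact} also contains \cite[Theorem 1.2]{KS}.
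\end{remark}

Klee covers one point at a time: an uncovered point $x$ receives the center $x+e_\alpha$, where $\alpha$ is an unused coordinate. In \cite{KS} the point is replaced by a compact set obtained from a forcing name. We keep the translation by $e_\alpha$, but we cover an entire coordinate subspace at each step, and we take $\omega_1$ steps whatever $\kappa$ is.

The point is that the subspace treated at a step, together with all the tiles added at that step, is a closed set. Hence the uncovered set is always a $G_\delta$. Such a set can be cut into $\kappa$ small closed pieces at positive distances from each other and from the old tiles (Lemma~\ref{lem:fragment}). No forcing is needed in the construction.

\section{Counterexamples in reflexive spaces}\label{sec:Counter}
Theorem~\ref{thm:general} holds in every norm. Theorem~\ref{thm:l1} does not, even if the constants in \eqref{eq:shape} are arbitrary.

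\begin{thm}\label{thm:kernel}
Let $X$ be a reflexive Banach space and $0<r\leq R$. There is no disjoint tiling of $X$ in which every tile $T$ has a point $c_T$ with
\begin{equation}\label{eq:fat}
B(c_T,r)\subseteq\ker T\subseteq T\subseteq B(c_T,R).
\end{equation}
\end{thm}

The condition on the kernels cannot be weakened to star-shapedness. The next result applies, for instance, to the Hilbert space $\ell_2(\cc)$.

\begin{thm}\label{thm:thin}
Every reflexive Banach space of infinite density $\kappa=\kappa^\omega$ has a normal disjoint tiling by star-shaped bodies.
\end{thm}

Recall that $X$ is \emph{uniformly non-square} if there is $\delta\in(0,1]$ such that
\begin{equation}\label{eq:nonsquare}
\min\{\|\theta-\phi\|,\|\theta+\phi\|\}\leq2-\delta\qquad\text{whenever }\|\theta\|=\|\phi\|=1.
\end{equation}
Such Banach spaces are reflexive \cite{James}. In them the central part of a Voronoi cell satisfies \eqref{eq:fat} automatically, and this leads to the following result.

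\begin{thm}\label{thm:nonsquare}
Let $X$ be a Banach space satisfying \eqref{eq:nonsquare}. Let $(P_k)_{k\in K}$ be at least two sites with $s=\inf_{j\neq k}d(P_j,P_k)>0$ and $\diam P_k\leq\delta s/40$ for all $k$. Then their Voronoi cells do not form a partition of $X$. In particular, $X$ contains no separated Chebyshev set with more than one point.
\end{thm}

For uniformly convex spaces the last assertion is known, since their Chebyshev sets are connected; see \cite{Vlasov}.

\section{Concluding remarks}\label{sec:Concl}
First, we do not know whether Theorem~\ref{thm:thin} holds for all $\kappa\geq\aT$, even in Hilbert spaces.

Second, Theorem~\ref{thm:nonsquare} does not decide whether some reflexive space contains a nontrivial discrete Chebyshev set. In a general reflexive space we cannot guarantee that the kernels of the cells contain balls.

Third, for cardinals above $\omega_\omega$, Theorem~\ref{thm:compact} reduces the existence of compact sites to a partition problem which no longer involves a norm. Problems of this type are studied in \cite{BrianMiller}.

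\section{Appendix 1: proofs of the main results}\label{sec:App1}
We use repeatedly that a $G_\delta$ subset of a completely metrizable space is completely metrizable. We also use that a family of disjoint nonempty open sets in a space of density $\kappa$ has at most $\kappa$ members.

The first two lemmas are essentially known: compare \cite[Theorem 7.9]{Kechris} and \cite[Theorem 3]{Miller}. We prove them in the form needed here.

\begin{lem}\label{lem:scheme}
Let $\kappa$ be infinite, and suppose that $\NN(\kappa)$ can be partitioned into at most $\lambda$ compact sets. Then so can every complete metric space $M$ of density at most $\kappa$.
\end{lem}
\begin{proof}
Let $H=C\cap O\subseteq M$, with $C$ closed and $O$ open, and let $\rho>0$. Cover $H$ by open sets $U_i$, $i<\kappa$, of diameter at most $\rho$ whose closures lie in $O$. The sets $(C\cap U_i)\setminus\bigcup_{j<i}U_j$ partition $H$. Each is again the intersection of a closed set and an open set, and its closure lies in $H$.

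Starting with $H_\emptyset=M$ and iterating, we obtain sets $H_s$ indexed by the finite sequences $s$ in $\kappa$. The sets $H_{s^\frown i}$ partition $H_s$, their closures lie in $H_s$, and $\diam H_s\leq1/n$ if $s$ has length $n\geq1$. The set
\[
N=\{\sigma\in\NN(\kappa):H_{\sigma|n}\neq\emptyset\text{ for all }n\}
\]
is closed. By completeness, $\bigcap_nH_{\sigma|n}$ is a single point for each $\sigma\in N$. This defines a continuous bijection from $N$ onto $M$. Intersect the given compact sets with $N$ and take their images.
\end{proof}

\begin{lem}\label{lem:polish}
Every Polish space can be partitioned into at most $\aT$ compact sets.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:scheme} it suffices to treat $\NN(\omega)$. Fix a partition of $[0,1]$ into $\aT$ nonempty closed sets. Let $Z$ be the set of points which have no neighborhood contained in one member of the partition. Then $Z$ is closed, and it is nonempty because $[0,1]$ is connected.

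For each member $C$, the set $C\cap Z$ is nowhere dense in $Z$. Otherwise there is a relatively open interval $J$ with $\emptyset\neq J\cap Z\subseteq C$. Take $z\in J\cap Z$. By the definition of $Z$ there is $y\in J\setminus C$. Let $z'$ be the point of $C$ between $y$ and $z$ which is nearest to $y$. The interval $[y,z')$ misses $Z$, so by connectedness it lies in one member $C'\neq C$. Since $C'$ is closed, $z'\in C\cap C'$, a contradiction.

Let $D$ be a countable dense subset of $Z$, and let $G$ be obtained from $Z$ by removing all members which meet $D$. By Baire's theorem, $G$ is a dense $G_\delta$ subset of $Z$. Its complement in $Z$ is also dense. Therefore $G$ contains no interval, and its compact subsets have empty interior in $G$. By the Alexandrov--Urysohn theorem \cite[Theorem 7.7]{Kechris}, a nonempty zero-dimensional Polish space with the latter property is homeomorphic to $\NN(\omega)$. Finally, $G$ is partitioned by the compact sets $C\cap Z$, where $C$ runs over the remaining members.
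\end{proof}

\begin{lem}\label{lem:fragment}
Let $\kappa\geq\aT$, let $Y$ be a normed space with $\dens Y\leq\kappa$, let $F_1,F_2,\ldots$ be closed subsets of $Y$, and let $\epsilon>0$. Then $G=Y\setminus\bigcup_nF_n$ can be partitioned into at most $\kappa$ closed subsets of $Y$, called pieces, such that:
\begin{enumerate}[(i)]
\item each piece has diameter at most $\epsilon$;
\item each piece is at positive distance from every other piece and from every $F_n$.
\end{enumerate}
If $Y$ is complete and $\NN(\kappa)$ can be partitioned into at most $\kappa$ compact sets, then the pieces can be taken compact.
\end{lem}
\begin{proof}
By Stone's theorem \cite[Theorem 4.4.1]{Engelking}, $Y$ has an open cover $\bigcup_{m\geq1}\UU_m$ by sets of diameter at most $\epsilon$ such that each family $\UU_m$ is pairwise disjoint. Put
\[
a_m(x)=\min\Big\{1,d\Big(x,Y\setminus\bigcup\UU_m\Big)\Big\},\qquad b_n(x)=\min\{1,d(x,F_n)\}.
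\]
These functions are $1$-Lipschitz. Hence $\Phi=((a_m),(b_n))$ is a uniformly continuous map from $Y$ into the compact metric space $[0,1]^{\mathbb N}\times[0,1]^{\mathbb N}$. Let
\[
\Omega_m=\{(a,b):a_1=\dots=a_{m-1}=0<a_m,\text{ and }b_n>0\text{ for all }n\}.
\]
The sets $\Omega_m$ are disjoint and Polish, and $G=\Phi^{-1}(\bigcup_m\Omega_m)$. Partition each $\Omega_m$ into at most $\aT$ compact sets by Lemma~\ref{lem:polish}. The pieces are the nonempty sets $\Phi^{-1}(L)\cap U$, where $L$ is one of the compact sets in $\Omega_m$ and $U\in\UU_m$. There are at most $\kappa$ of them, they partition $G$, and they satisfy (i).

Pieces coming from different sets $L$ are at positive distance, by uniform continuity. On a given $L\subseteq\Omega_m$ each coordinate $b_n$ has a positive minimum, so $\Phi^{-1}(L)$ is at positive distance from $F_n$. The coordinate $a_m$ also has a positive minimum $\rho$ on $L$. If $x\in\Phi^{-1}(L)\cap U$, then the open ball of radius $\rho$ about $x$ lies in $\bigcup\UU_m$. Being connected, it lies in $U$. So the pieces which make up the closed set $\Phi^{-1}(L)$ are at mutual distances at least $\rho$. This proves (ii) and shows that the pieces are closed.

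For the last assertion, partition each piece into at most $\kappa$ compact sets by Lemma~\ref{lem:scheme}. Disjoint compact sets are at positive distance, so (i) and (ii) persist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Clearly (c) implies (b). A disjoint tiling has at most $\dens X$ tiles, and it induces a nontrivial closed partition of any segment joining two of them. So (b) implies (a).

Assume that $\kappa=\dens X\geq\aT$. The closed span of fewer than $\kappa$ vectors is a proper subspace. Applying Riesz's lemma by transfinite induction, we see that
\begin{equation}\label{eq:Riesz}
\text{a ball of radius $\rho$ contains $\kappa$ points at mutual distances greater than $\rho/2$.}
\end{equation}

\emph{Step 1: a supply of balls.} Put $r_n=100^{-n}$ for $n\geq0$. Inductively, let $\BB_n$ be a maximal family of closed balls of radius $r_n$ which are at distance at least $r_n$ from each other and from all the balls in $\BB_0,\dots,\BB_{n-1}$. Let $F_n$ be the union of the balls in $\BB_0,\dots,\BB_n$, and put $F_{-1}=\emptyset$. These balls are at mutual distances at least $r_n$, so $F_n$ is closed. By maximality, every $y$ with $d(y,F_{n-1})\geq2r_n$ is within $3r_n$ of the center of a ball in $\BB_n$. In view of \eqref{eq:Riesz} with $\rho=12$, every ball $B(x,16)$ contains $\kappa$ members of $\BB_0$.

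Let $G=X\setminus\bigcup_nF_n$. We claim that for $x\in G$ and $n\geq0$, the ball $B(x,r_n)$ contains $\kappa$ members of $\BB_{n+1}$. Write $r=r_n$. There is $y\in B(x,r/4)$ with $d(y,F_n)\geq r/4$. Indeed, if $y=x$ does not work, then $x$ is within $r/4$ of one of the balls forming $F_n$. Move $x$ by $r/4$ directly away from the center of that ball. The new point is at distance between $r/4$ and $r/2$ from that ball, and hence at least $r/2$ from the others.

By \eqref{eq:Riesz}, $B(y,r/8)$ contains $\kappa$ points at mutual distances greater than $r/16>6r_{n+1}$. Each is at distance at least $r/8>2r_{n+1}$ from $F_n$, so it is within $3r_{n+1}$ of the center of a ball in $\BB_{n+1}$. These balls are distinct and lie in $B(x,r)$, which proves the claim.

\emph{Step 2: the tiles.} By Lemma~\ref{lem:fragment}, partition $G$ into at most $\kappa$ closed sets $A_i$ of diameter at most $1$. Let $D_i$ be a dense subset of $A_i$ of size at most $\kappa$. To each triple $(i,x,n)$ with $x\in D_i$ and $n\geq0$, assign a ball of $\BB_{n+1}$ contained in $B(x,r_n)$. There are at most $\kappa$ triples, and each has $\kappa$ candidates. So by transfinite induction the assigned balls can be chosen distinct.

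Let $C_i$ be the union of $A_i$ and the balls assigned to the triples $(i,x,n)$. A convergent sequence in these balls either has a subsequence in one ball, or has $n\to\infty$ and converges to a point of $A_i$. Hence $C_i$ is closed. Every point of $A_i$ is a limit of centers of these balls, so $C_i$ is a body.

The sets $C_i$ and the unassigned balls in $\bigcup_{n\geq1}\BB_n$ form a partition of $X\setminus F_0$ into at most $\kappa$ bodies of diameter at most $3$. For each of these bodies pick a point $x$ in it, and join to it a member of $\BB_0$ contained in $B(x,16)$. As before, distinct bodies can receive distinct balls. The resulting bodies and the remaining members of $\BB_0$ form a disjoint tiling. Every tile contains a ball of radius $1$ and lies in the concentric ball of radius $20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
Since $\kappa\geq\omega_1$, we can partition $\kappa$ into sets $\Gamma_\xi$, $\xi<\omega_1$, each of size $\kappa$. Let $Y_\xi$ be the subspace of vectors supported in $S_\xi=\bigcup_{\eta<\xi}\Gamma_\eta$. Supports are countable, so $\ell_1(\kappa)=\bigcup_{\xi<\omega_1}Y_\xi$.

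At step $\xi$ we choose $K_\xi\subseteq\Gamma_\xi$ and, for $\alpha\in K_\xi$, a nonempty closed set $A_\alpha\subseteq Y_\xi$ of diameter at most $\epsilon$. We put
\[
P_\alpha=A_\alpha+e_\alpha,\qquad T_\alpha=\{x:d(x,P_\alpha)\leq1\},\qquad F_\xi=Y_\xi\cup\bigcup_{\alpha\in K_\xi}T_\alpha .
\]
The choices will satisfy:
\begin{enumerate}[(I)]
\item $d(P_\alpha,P_\beta)>2$ for any two distinct indices chosen so far;
\item $Y_\xi$ is covered by the sets $T_\alpha$ chosen up to and including step $\xi$.
\end{enumerate}

\emph{The set $F_\xi$ is closed.} Let $\alpha\in K_\xi$ and $x\in T_\alpha$. Every point of $P_\alpha$ agrees with $e_\alpha$ outside $S_\xi$. Therefore
\[
|1-x(\alpha)|+\sum_{\gamma\notin S_\xi,\ \gamma\neq\alpha}|x(\gamma)|\leq1,
\]
which gives
\begin{equation}\label{eq:cone}
d(x,Y_\xi)\leq2x(\alpha).
\end{equation}
Suppose that $x_n\in F_\xi$ and $x_n\to x$. If infinitely many terms lie in $Y_\xi$ or in a single $T_\alpha$, then $x\in F_\xi$. Otherwise we may assume that $x_n\in T_{\alpha_n}$ with distinct $\alpha_n\in K_\xi$. Then
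\[
|x_n(\alpha_n)|\leq\|x_n-x\|+|x(\alpha_n)|\to0,
\]
and \eqref{eq:cone} shows that $x\in Y_\xi$.

\emph{The inductive step.} Suppose that the steps $\eta<\xi$ have been carried out. By (II), the union of the earlier sets $T_\beta$ equals $\bigcup_{\eta<\xi}F_\eta$. This is a countable union of closed sets. Apply Lemma~\ref{lem:fragment} in $Y_\xi$ to the sets $F_\eta\cap Y_\xi$, $\eta<\xi$, and index the pieces bijectively as $A_\alpha$, $\alpha\in K_\xi\subseteq\Gamma_\xi$. Since $A_\alpha\subseteq T_\alpha$, condition (II) holds.

For distinct $\alpha,\beta\in K_\xi$ we have
\[
d(P_\alpha,P_\beta)=d(A_\alpha,A_\beta)+2>2.
\]
Now let $\alpha\in K_\xi$ and $\beta\in K_\eta$ with $\eta<\xi$, and choose $0<\rho\leq d(A_\alpha,F_\eta\cap Y_\xi)$. Take $a\in A_\alpha$ and $p\in P_\beta$. Both points lie in $Y_\xi$, and $\|a-p\|>1$ because $a\notin T_\beta$. The point of $[p,a]$ at distance $1$ from $p$ belongs to $T_\beta\cap Y_\xi\subseteq F_\eta\cap Y_\xi$. Hence $\|a-p\|\geq1+\rho$, and
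\[
\|a+e_\alpha-p\|=\|a-p\|+1\geq2+\rho .
\]
This proves (I).

\emph{Conclusion.} Let $K=\bigcup_\xi K_\xi$. By (I) and (II), the sets $T_\alpha$, $\alpha\in K$, partition $\ell_1(\kappa)$. For $x\in T_\alpha$ and $\beta\neq\alpha$ we have $d(x,P_\alpha)\leq1<d(x,P_\beta)$. Thus $T_\alpha$ is the Voronoi cell of $P_\alpha$.

The set $T_\alpha$ is the closure of the union of the open unit balls centered in $P_\alpha$, so it is a body. For $p\in P_\alpha$, each of the corresponding closed balls contains $B(p,1-\epsilon)$ and lies in $B(p,1+\epsilon)$. This gives \eqref{eq:shape}. The necessity of $\kappa\geq\aT$ in the last assertion follows from Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Clearly (a) implies (b).

Assume (b). Then $\kappa\geq\aT>\omega$ by Theorem~\ref{thm:general}. Tiles are closed, so a tile $T=P_T+B$ equals $\{x:d(x,P_T)\leq1\}$. Let $Z$ be the set of points which are not interior to any tile. It is nonempty by connectedness, and $d(y,P_T)\geq1$ for all $y\in Z$ and all tiles $T$. Consequently, if $y\in Z$, $t>0$ and $\alpha\notin\supp y\cup\supp P_T$, then
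\begin{equation}\label{eq:miss}
d(y+te_\alpha,P_T)\geq1+t,\qquad\text{so}\qquad B(y+te_\alpha,t/3)\cap T=\emptyset .
\end{equation}

Let $y\in Z$, and let $T_y$ be the tile containing $y$. There are $\kappa$ indices $\alpha\notin\supp y\cup\supp P_{T_y}$. For each of them, $y+te_\alpha\in Z$ for arbitrarily small $t>0$. Otherwise an open segment $\{y+te_\alpha:0<t<t_0\}$ would lie in the interior of one tile. That tile would contain $y$, so it would be $T_y$, contrary to \eqref{eq:miss}.

We define balls $B_s=B(y_s,r_s)$ with $y_s\in Z$, for all finite sequences $s$ in $\kappa$. Start with any $y_\emptyset\in Z$ and $r_\emptyset=1$. Given $B_s$, choose distinct indices $\alpha_i$, $i<\kappa$, as above for $y=y_s$. Choose $t_i\in(0,r_s/2)$ with $y_s+t_ie_{\alpha_i}\in Z$, and put
\[
B_{s^\frown i}=B(y_s+t_ie_{\alpha_i},t_i/3)\subseteq B_s .
\]
The radii decrease geometrically. Sending $\sigma$ to the point of $\bigcap_nB_{\sigma|n}$ therefore defines a continuous map $\psi:\NN(\kappa)\to\ell_1(\kappa)$.

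By \eqref{eq:miss}, a tile $T$ meets $B_{s^\frown i}$ only if $\alpha_i\in\supp P_T$. For each $s$ this leaves countably many $i$. Hence $T$ meets only countably many of the balls $B_s$, and the closed set $\psi^{-1}(T)$ is separable. So $\NN(\kappa)$ is partitioned into at most $\kappa$ Polish spaces. Lemma~\ref{lem:polish} and $\aT\leq\kappa$ now give (c).

Assume (c). Then $\kappa$ is uncountable, since $\NN(\omega)$ is not $\sigma$-compact. The space $[0,1]$ is not directly involved here, so we obtain the compact pieces without using $\aT$. Let $Y$ be a closed subspace of $\ell_1(\kappa)$, and let $G$ be the complement in $Y$ of countably many closed sets $F_n$. Cover $Y$ by open sets $U_i$, $i<\kappa$, of diameter at most $\epsilon$. Each set $(G\cap U_i)\setminus\bigcup_{j<i}U_j$ is a $G_\delta$, so by Lemma~\ref{lem:scheme} it splits into at most $\kappa$ compact sets. All these compact sets together satisfy (i) and (ii) of Lemma~\ref{lem:fragment}, because a compact set is at positive distance from any closed set disjoint from it.

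The proof of Theorem~\ref{thm:l1} used only such partitions and $\kappa\geq\omega_1$. It therefore yields compact sites, and (a) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:omegan}]
Necessity follows from Theorem~\ref{thm:general}. For sufficiency, by Lemma~\ref{lem:polish} it is enough to partition $\NN(\omega_n)$ into at most $\omega_n$ Polish subspaces. Such partitions appear in \cite{BrianMiller}; here is the short induction on $n$.

The case $n=0$ is trivial. For $n\geq1$, the space $\NN(\omega_n)$ is the disjoint union of the sets
\[
E_\beta=\NN(\beta)\setminus\bigcup_{\gamma<\beta}\NN(\gamma),\qquad 0<\beta<\omega_n .
\]
If $E_\beta\neq\emptyset$, then $\beta$ is a successor or has countable cofinality. The union can then be taken over countably many $\gamma$, so $E_\beta$ is a $G_\delta$ in $\NN(\beta)$. Now $\NN(\beta)$ is homeomorphic to a closed subspace of $\NN(\omega_{n-1})$. By the induction hypothesis, $E_\beta$ splits into at most $\omega_{n-1}$ Polish subspaces.
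\end{proof}

\section{Appendix 2: reflexive spaces}\label{sec:App2}
We use two published results about a reflexive space $X$.

The first is Preiss's mean value theorem \cite[Theorem 2.5]{Preiss}, in the following form. If $h$ is a real Lipschitz function on an open set $N\subseteq X$, $[a,b]\subseteq N$ and $h(b)>h(a)$, then $h$ is Fr\'echet differentiable at some $x\in N$ with $h'(x)(b-a)>0$.

The second is Troyanski's theorem \cite{Troyanski} that $X$ has an equivalent locally uniformly convex norm $|\cdot|$. This means that $|v_j|\to|v|$ and $|v_j+v|\to2|v|$ imply $v_j\to v$.

Theorem~\ref{thm:kernel} follows at once from the next local statement.

\begin{prop}\label{prop:local}
Let $X$ be reflexive, and let $\TT$ be a family of pairwise disjoint closed sets satisfying \eqref{eq:fat} with the same $r$ and $R$. Then no boundary point of a member of $\TT$ is interior to $\bigcup\TT$.
\end{prop}
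\begin{proof}
For $T\in\TT$ let
\[
\mu_T(x)=\inf\{t>0:c_T+(x-c_T)/t\in T\}.
\]
This function is positively homogeneous in $x-c_T$. It is $(1/r)$-Lipschitz, because convex combinations of a point of $T$ and a point of $B(c_T,r)$ lie in $T$. Thus $T=\{\mu_T\leq1\}$ and $\partial T=\{\mu_T=1\}$. If $\mu_T$ has a Fr\'echet derivative $f$ at $x\in\partial T$, then $f(x-c_T)=1$. In that case we call $g=f/\|f\|$ the \emph{normal} of $T$ at $x$.

\emph{Step 1. Let $z\in\partial T$ and $v\in X$, and suppose that $z-tv\notin T$ for all small $t>0$. Then every neighborhood of $z$ contains a point at which $T$ has a normal $g$ with $g(v)<0$.}

We have $\mu_T(z-tv)>\mu_T(z)$ for small $t>0$. By Preiss's theorem there are points $x'$ arbitrarily near $z$ at which $\mu_T$ is Fr\'echet differentiable and $\mu_T'(x')(v)<0$. The point $c_T+(x'-c_T)/\mu_T(x')$ lies in $\partial T$ and tends to $z$ as $x'$ does. By homogeneity, $\mu_T$ has the same derivative there.

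\emph{Step 2. Let $g$ be the normal of $T$ at $x$. Then $x$ has a neighborhood such that every member $T'\neq T$ meeting it satisfies $g(c_{T'}-x)\geq r/2$.}

Otherwise there are members $T^n\neq T$, with associated points $c_n$, and points $y_n\in T^n$ such that $y_n\to x$ and $g(c_n-x)<r/2$. Take a unit vector $u$ with $g(u)=1$, and put $w_n=c_n-ru-y_n$. Then $\|w_n\|\leq R+r$, and $g(w_n)\leq-r/4$ for large $n$. By Fr\'echet differentiability there are $t\in(0,1)$ and $\gamma>0$ such that $\mu_T(x+tw_n)\leq1-\gamma$ for all large $n$. Since $\mu_T$ is Lipschitz, $y_n+tw_n\in T$ for large $n$. But $c_n-ru\in\ker T^n$, so this point also lies in $T^n$, a contradiction.

\emph{Step 3.} Suppose that $x_0\in\partial T_1$ for some $T_1\in\TT$, and that an open ball $O_0$ about $x_0$, of radius at most $r/4$, lies in $\bigcup\TT$. We construct members $T_j$, points $x_j\in\partial T_j\cap O_{j-1}$ with normals $g_j$, and open balls $O_j\subseteq O_{j-1}$ about $x_j$ as in Step 2. For $j=1$, use Step 1 with $z=x_0$ and $v=c_{T_1}-x_0$.

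Given the objects with index $j$, let
\[
K_j=\overline{\operatorname{conv}}\{c_T-x_0:T\in\TT,\ T\neq T_j,\ T\cap O_j\neq\emptyset\}.
\]
This set is bounded. It is nonempty because $x_j\in\partial T_j$ and $O_j\subseteq\bigcup\TT$. By Step 2 and $\|x_j-x_0\|\leq r/4$,
\begin{equation}\label{eq:margin}
g_j(v)\geq r/4\qquad\text{for all }v\in K_j .
\end{equation}
Let $v_j$ minimize $|\cdot|$ on $K_j$. As $g_j(v_j)>0$, there is $t>0$ with $x_j-tv_j\in O_j\cap\inte T_j$. Choose a point $y\in O_j\setminus T_j$ so near $x_j$ that also $y-tv_j\in O_j\cap\inte T_j$. Let $T_{j+1}$ be the member containing $y$, and let $z$ be the last point of the segment $[y,y-tv_j]$ which lies in $T_{j+1}$.

Step 1 applies to $z$ and $v_j$. It gives a point $x_{j+1}\in\partial T_{j+1}\cap O_j$ with a normal $g_{j+1}$ such that $g_{j+1}(v_j)<0$. Choose $O_{j+1}$ as in Step 2, small enough to lie in $O_j$ and to miss $T_j$. Then $K_{j+1}\subseteq K_j$. Moreover, \eqref{eq:margin} gives
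\begin{equation}\label{eq:jump}
\|v_{j+1}-v_j\|\geq g_{j+1}(v_{j+1}-v_j)\geq r/4 .
\end{equation}

By weak compactness, $K_\infty=\bigcap_jK_j$ is nonempty. Let $v$ minimize $|\cdot|$ on $K_\infty$. The numbers $|v_j|$ increase to a limit $l\leq|v|$. The sets $\{w\in K_j:|w|\leq l\}$ are nonempty, decreasing and weakly compact. They have a common point, so $l=|v|$. Since $(v_j+v)/2\in K_j$, we have $|v_j+v|\geq2|v_j|$, and hence $|v_j+v|\to2|v|$. Local uniform convexity gives $v_j\to v$, which contradicts \eqref{eq:jump}.
\end{proof}

To apply Proposition~\ref{prop:local} to Voronoi cells, we need balls inside their kernels. For uniformly convex spaces, Reem \cite[Lemma 5.5]{Reem} used Clarkson's strong triangle inequality \cite{Clarkson} to show that a point of a cell gains a definite advantage over the other sites when it moves toward its own site. The next lemma rests on the same idea. It considers only points at which two competing sites lie in almost opposite directions, and for this reason \eqref{eq:nonsquare} suffices.

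\begin{lem}\label{lem:retreat}
Assume \eqref{eq:nonsquare} and put $\eta=\delta/20$. Suppose that $d(P_j,P_k)\geq2$ for $j\neq k$ and $\diam P_k\leq\eta$ for all $k$. Let
\[
T_k=\{x\in R_k:d(x,P_k)\leq1+\eta\}.
\]
Then $B(p,\eta)\subseteq\ker T_k\subseteq T_k\subseteq B(p,1+2\eta)$ for each $p\in P_k$.
\end{lem}
\begin{proof}
The last inclusion is clear, and $p\in T_k$. Let $x\in T_k$, $z\in B(p,\eta)$ and $\lambda\in[0,1]$. Put $y=(1-\lambda)x+\lambda z$ and $D=d(x,P_k)$. We must show that $y\in T_k$. The point $z$ is within $2\eta$ of every point of $P_k$, so
\begin{equation}\label{eq:own}
d(y,P_k)\leq(1-\lambda)D+2\lambda\eta\leq1+\eta .
\end{equation}
Let $q\in P_j$ with $j\neq k$, and put $a=\|p-x\|$ and $b=\|q-x\|$. Then $b\geq D\geq a-\eta$, $a\leq1+2\eta$ and $a+b\geq2$. Let $f$ be a norm one functional with $f(q-x)=b$. We claim that
\begin{equation}\label{eq:gain}
f(q-p)=b-f(p-x)\geq3\eta .
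\end{equation}

This is clear if $b-a\geq3\eta$. Otherwise $|b-a|<3\eta$ and $a>1-2\eta$. The unit vectors $\theta=(p-x)/a$ and $\phi=(q-x)/b$ then satisfy
\[
\|\theta-\phi\|\geq\frac{\|p-q\|-|b-a|}{a}\geq\frac{2-3\eta}{1+2\eta}\geq2-7\eta>2-\delta .
\]
By \eqref{eq:nonsquare}, $\|\theta+\phi\|\leq2-\delta$. Since $f(\phi)=1$, we get $f(\theta)\leq1-\delta$. Therefore
\[
b-f(p-x)\geq b-a+a\delta\geq-\eta+20\eta(1-2\eta)\geq3\eta,
\]
which proves \eqref{eq:gain}.

It follows that $f(q-z)\geq2\eta$, and so
\[
\|q-y\|\geq(1-\lambda)f(q-x)+\lambda f(q-z)\geq(1-\lambda)D+2\lambda\eta .
\]
Together with \eqref{eq:own}, this gives $y\in T_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsquare}]
Rescale so that $s=2$, and suppose that the cells partition $X$. The sets $T_k$ of Lemma~\ref{lem:retreat} are closed, pairwise disjoint, and satisfy \eqref{eq:fat}. They cover the open set
\[
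N=\Big\{x:d\Big(x,\bigcup_kP_k\Big)<1+\eta\Big\}.
\]
Choose $j\neq k$, $p\in P_k$ and $q\in P_j$ with $\|p-q\|<2+2\eta$. The segment $[p,q]$ lies in $N$. It contains a boundary point of $T_k$, since $p\in T_k$ and $q\notin T_k$. As $X$ is reflexive, this contradicts Proposition~\ref{prop:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Since $\kappa^\omega=\kappa$, we can enumerate $X$ as $(x_\alpha)_{\alpha<\kappa}$. Following Klee's scheme, at step $\alpha$ we add a tile containing $x=x_\alpha$, unless this point is already covered. The tile has the form
\[
T=\bigcup_{0\leq t\leq6}B(x+te,r(t)).
\]
Here $\|e\|=1$, and $r$ is continuous and nondecreasing, with $r(0)=0$, $r(6)=1$ and $r(t)>0$ for $t>0$. We call the balls in this union the \emph{beads} of $T$.

Such a set is closed, by the compactness of $[0,6]$, and it is a body. The point $c=x+6e$ lies in its kernel because $r$ is nondecreasing. Also $B(c,1)\subseteq T\subseteq B(c,7)$. It therefore suffices to arrange the following: each new tile misses the earlier ones, and each of its beads is at distance at least its own radius from them.

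Let $W$ be the union of the earlier tiles, and assume that $x\notin W$. If $W$ is empty, take any unit vector $e$ and $r(t)=\min\{1,t\}$. Otherwise let $Y$ be the closed span of $x$ and the centers of all earlier beads. Then $\dens Y<\kappa$. Choose a norming functional for each point of a dense subset of $Y$ of size less than $\kappa$.

These functionals have a common zero $e$ with $\|e\|=1$. If not, reflexivity would make their span norm dense in $X^*$, which is impossible since $\dens X^*\geq\kappa$. For $y\in Y$ and $t\geq0$ we now have
\begin{equation}\label{eq:orth}
\|y+te\|\geq\|y\|,\qquad\text{and hence}\qquad\|y+te\|\geq t/2 .
\end{equation}

Put $\varphi(t)=d(x+te,W)$. The first inequality in \eqref{eq:orth} shows that $x+te$ lies in no earlier bead. The second shows that $\varphi(6)\geq2$.

We claim that $\varphi(t)>0$ for every $t>0$. By \eqref{eq:orth}, earlier beads of radius less than $t/4$ are at distance at least $t/4$ from $x+te$. Two beads of radius at least $t/4$ from different earlier tiles are at distance at least $t/4$ from each other. So $B(x+te,t/9)$ meets at most one earlier tile. That tile is closed and does not contain $x+te$, which proves the claim.

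Now set
\[
r(t)=\min\Big\{1,\ t,\ \tfrac12\min_{t\leq s\leq6}\varphi(s)\Big\}.
\]
This function has the required properties. For $t>0$, the bead $B(x+te,r(t))$ is at distance at least $\varphi(t)-r(t)\geq r(t)>0$ from $W$. The remaining bead is $\{x\}$, which misses $W$. This completes the induction.
\end{proof}

\end{document}
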